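# The *DL-Lite* Family Revisited: A Short Proof of the Complexity Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Artale, Calvanese, Kontchakov and Zakharyaschev classified the extended *DL-Lite* family by the combined complexity of satisfiability and the data complexity of instance checking and query answering, with and without the unique name assumption. We give a shorter proof of this classification. The upper bounds specific to *DL-Lite* come from one lemma on attaching trees to the objects of an ABox. For a fixed query, these trees can be pruned to constant size, which gives both first-order rewritability in the Horn case and membership in coNP in general. The lower bounds come from small encodings, most of which use a single extra point that belongs to every concept.

## 1. Introduction

The *DL-Lite* logics (Calvanese et al., 2007) were designed for querying large data sets through an ontology. Artale et al. (2009), cited below as ACKZ, determined what it costs to extend them with Boolean connectives, number restrictions, role inclusions and role constraints. Their main result is the classification in their Table 2, restated here as Theorem 3.1.

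Their proof builds on work of Artale et al. (2007) and Kontchakov and Zakharyaschev (2008). It passes through four first-order translations and a simulation of the identity role. One explicit formula then handles instance checking. Another, assembled from fixed-point formulas and encoded paths, handles query answering. Later treatments of the Horn logics give a rewriting algorithm (Botoeva, Artale, & Calvanese, 2010), or extend the data as well as rewriting the query (Kontchakov et al., 2010).

The aim of this article is to prove the whole classification with less machinery. There are three simplifications.

1. One construction, with a free choice of type at each element, treats all the role constraints in the classification directly. The same lemma gives models, countermodels to queries and, in the Horn case, a universal model.
2. A query with $k$ variables sees at most $k$ elements of each tree. Keeping one copy of each such piece replaces the depth bound, path encodings and fixed-point formulas.
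3. A point belonging to every concept removes the case analysis needed to simulate conjunction. It also lets two axioms simulate a disjunction.

Several ingredients are inherited. Our construction is a variant of the chase and of the unraveling of ACKZ, and the formula in Section 4.2 is essentially their translation, grounded. The conjunction gadget, the use of alternating machines and of cycles of occurrences, and the identification of names in Sections 7 and 8 are also theirs. Summarizing trees by finitely many small parts is familiar from expressive logics; see, e.g., the mosaics of Lutz, Seylan, and Wolter (2019). We use no result of ACKZ as a premise. As they do, we take the upper bounds for the unrestricted logics from the literature on $\mathcal{SHIQ}$.

Sections 2 and 3 define the logics and state the theorem. Sections 4–6 treat satisfiability, instance checking and query answering. Section 7 drops the unique name assumption and completes the proof. Section 8 adds the supplementary results on equality and transitivity.

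## 2. The Extended *DL-Lite* Family

A *role* $R$ is a role name $P$ or its inverse $P^-$. A *basic concept* $B$ is $\bot$, a concept name, or ${\geq}q\,R$ with $q\geq1$ in binary. *Concepts* are Boolean combinations of basic concepts. We write $\exists R$ for ${\geq}1\,R$ and $\mathsf{funct}(R)$ for ${\geq}2\,R\sqsubseteq\bot$.

A *knowledge base* (KB) $\mathcal K=(\mathcal T,\mathcal A)$ consists of a finite TBox $\mathcal T$ of concept and role inclusions and a finite ABox $\mathcal A$ of assertions $A(a)$, $\neg A(a)$, $P(a,b)$ and $\neg P(a,b)$. We may assume that $\mathcal A$ is nonempty. The semantics is standard. Under the *unique name assumption* (UNA), distinct object names denote distinct elements.

In $\textit{DL-Lite}^\beta_\alpha$, the subscript fixes the form of concept inclusions:

- *core*: $B_1\sqsubseteq B_2$ and $B_1\sqsubseteq\neg B_2$;
- *krom*: these and $\neg B_1\sqsubseteq B_2$;
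- *horn*: $B_1\sqcap\dots\sqcap B_n\sqsubseteq B$;
- *bool*: arbitrary.

In the superscript, $\mathcal H$ permits role inclusions, $\mathcal N$ permits numbers $q\geq2$, and $\mathcal F$ permits them only in axioms $\mathsf{funct}(R)$.

Let $\sqsubseteq^*$ be the preorder generated by the role inclusions and their inverses, and let $\equiv$ be its equivalence relation. The *polarity* of an occurrence in $C_1\sqsubseteq C_2$ is its polarity in $\neg C_1\sqcup C_2$.

The superscripts $(\mathcal{HF})$ and $(\mathcal{HN})$ also permit qualified restrictions ${\geq}q\,R.C$, with $q=1$ in the former. They permit disjointness, reflexivity and irreflexivity constraints $\mathsf{Dis}(R,S)$, $\mathsf{Ref}(P)$ and $\mathsf{Irr}(P)$. Symmetry and asymmetry abbreviate $P^-\sqsubseteq P$ and $\mathsf{Dis}(P,P^-)$. In return, TBoxes must satisfy three conditions.

- **(A1)** Each ${\geq}q\,R.C$ occurs positively, and $C$ is a conjunction of concepts allowed on right-hand sides.
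- **(A2)** If ${\geq}q\,R.C$ occurs and $S\equiv R$ or $S\equiv R^-$, then no ${\geq}q'\,S$ with $q'\geq2$ occurs negatively.
- **(A3)** If ${\geq}q\,R$ with $q\geq 2$ occurs negatively, then $S\sqsubseteq^*R$ implies $S\equiv R$.

**Remark 2.1** ACKZ state (A2) only for $S\in\{R,R^-\}$, but it has to be read modulo $\equiv$. Otherwise the TBox $\{P\sqsubseteq S,\ S\sqsubseteq P,\ \mathsf{funct}(S),\ A\sqsubseteq\exists P.A\}$ would be allowed. It expresses reachability in disjoint unions of directed paths, which is not in AC⁰.

A positive occurrence of ${\geq}q\,R.C$ can be replaced by ${\geq}q\,R'$, for a fresh $R'$, if we add

$$R'\sqsubseteq R,\qquad \exists R'^-\sqsubseteq C. \tag{1}$$

Every model of the new TBox satisfies the old one. Every model of the old one expands to the new one: let $R'$ consist of the $R$-edges ending in $C$. The replacement takes logarithmic space and, by (A2), preserves (A3). We therefore treat qualified restrictions as abbreviations in every logic with role inclusions.

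## 3. Reasoning Problems and Summary of Results

*Satisfiability* asks whether $\mathcal K$ has a model. *Query answering* asks whether $\mathcal K\models\mathsf q(\vec a)$, for a positive existential formula $\mathsf q$ and names $\vec a$ from $\mathcal A$. Constants in $\mathsf q$ are counted as part of $\vec a$. For *data complexity*, the TBox, the query and the finite signature are fixed.

*Instance checking* asks whether $\mathcal K\models C(a)$. As in ACKZ, it is reduced to unsatisfiability by adding $A\sqsubseteq\neg C$ and $A(a)$ for a fresh $A$, one conjunct of $C$ at a time. Conditions (A1)–(A3) are understood to cover this added inclusion. Some such convention is necessary, since qualified test concepts could express the coNP-hard query of Theorem 6.3. Conversely, $\mathcal K$ is unsatisfiable iff it entails $A(a)$ for a fresh $A$. So hardness of unsatisfiability transfers to the other two problems.

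**Theorem 3.1 (ACKZ)** *The complexity of reasoning in $\textit{DL-Lite}^\beta_\alpha$ is as follows. Every entry other than AC⁰ is a completeness result.*

| $\beta$ | UNA | Satisfiability, combined (core / krom / horn / bool) | Instance checking, data (core, horn / krom, bool) | Query answering, data (core, horn / krom, bool) |
|---|---|---|---|---|
| none, $\mathcal H$ | either | NL / NL / P / NP | AC⁰ | AC⁰ / coNP |
| $\mathcal F,\mathcal N,(\mathcal{HF}),(\mathcal{HN})$ | yes | NL / NL / P / NP | AC⁰ | AC⁰ / coNP |
| $\mathcal F,(\mathcal{HF})$ | no | P / P / P / NP | P | P / coNP |
| $\mathcal N,(\mathcal{HN})$ | no | NP | coNP | coNP |
| $\mathcal{HF}$ | either | ExpTime | P / coNP | P / coNP |
| $\mathcal{HN}$ | either | ExpTime | coNP | coNP |

The upper bounds in the last two rows follow, as in ACKZ, from three published results that we use nowhere else.

- Satisfiability of $\mathcal{SHIQ}$ KBs is in ExpTime, even with binary numbers (Tobies, 2001). Inequalities, and hence the UNA, and negative role assertions can be expressed by marking each object with its own concept name.
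- Entailment of unions of conjunctive queries by $\mathcal{SHIQ}$ KBs, with inequalities and negative assertions, is in coNP for data complexity (Glimm et al., 2008).
- Satisfiability and conjunctive query entailment in Horn-$\mathcal{SHIQ}$, which contains $\textit{DL-Lite}^{\mathcal{HF}}_{horn}$, are in P for data complexity (Hustadt, Motik, & Sattler, 2005; Eiter et al., 2008). Satisfiable KBs there have universal models, so unions can be answered disjunct by disjunct, and negative assertions and inequalities affect only satisfiability.

All other bounds are proved below. In Sections 4–6, upper bounds assume the UNA. The lower bounds hold with or without it, because the arguments apply to arbitrary models and the models we exhibit respect the UNA.

## 4. Satisfiability: Combined Complexity

### 4.1 Forest Models

Let $\mathcal K$ be a $\textit{DL-Lite}^{(\mathcal{HN})}_{bool}$ KB with qualified restrictions eliminated by (1). A role is *reflexive* if it is a super-role of $P$ or $P^-$ for some $\mathsf{Ref}(P)\in\mathcal T$.

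The *base* of $\mathcal K$ is the structure on the object names that contains the asserted role edges, closed under role inclusions, and a loop at every name for every reflexive role. It has a *clash* if it violates a negative role assertion or a $\mathsf{Dis}$ or $\mathsf{Irr}$ constraint. In that case $\mathcal K$ has no model.

Let $\mathsf{Bcon}$ consist of the concept names and all ${\geq}q\,R$, where $R$ is a role of the signature and $q$ is 1 or occurs in $\mathcal T$. A *type* is a subset of $\mathsf{Bcon}$ that, read as a truth assignment, satisfies

- **(t1)** the concept inclusions of $\mathcal T$;
- **(t2)** ${\geq}q\,R\to{\geq}q'\,S$, whenever $q\geq q'$ and $R\sqsubseteq^*S$;
- **(t3)** $\neg\exists R$, whenever $\mathsf{Dis}(S_1,S_2)\in\mathcal T$ and $R$ or $R^-$ is a sub-role of both $S_1$ and $S_2$.

For an element $d$ of a model of $\mathcal T$, the set $\mathrm{tp}(d)$ of members of $\mathsf{Bcon}$ true at $d$ is a type.

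Call ${\geq}q\,R$ *critical* if $q=1$ or it occurs negatively in $\mathcal T$. A type *fits* an element $w$ of a structure if it contains all critical concepts true at $w$ and, when $w$ is a name, agrees with the concept assertions about $w$.

Starting from the base, we visit every element once, breadth first. A visit to $w$ has two steps.

1. Choose a type $t(w)$ that fits $w$, and put $w$ into the concept names of $t(w)$.
2. For one representative $R$ of each $\equiv$-class, let $r$ be the largest $q$ with ${\geq}q\,R\in t(w)$, or 0 if there is none. Let $e$ be the number of $R$-successors that $w$ had before the visit. If $r>e$, give $w$ exactly $r-e$ new $R$-children.

An *$R$-child* of $w$ is a fresh element $w'$ with $(w,w')$ in all super-roles of $R$ and $(w',w')$ in all reflexive roles. A *forest* is the limit of a run in which a fitting type is always found. If $\mathcal T$ is Horn, the types fitting an element are closed under intersection. Always choosing the least one gives the *least forest*, provided that this run does not get stuck.

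Let $N(R)$ be the set of critical concepts true at a newly created $R$-child. Call ${\geq}q\,R$ *generating* unless $q=1$ and $R$ is reflexive. Step 2 creates children only when ${\geq}r\,R$ is generating.

**Lemma 4.1** *In a model of $\mathcal T$, every element $d$ of a generating concept ${\geq}q\,R$ has an $R$-successor that satisfies all of $N(R)$.*

**Proof** Choose an $R$-successor $d'$, with $d'\neq d$ if $R$ is reflexive. The $S$-successors of a new $R$-child are its parent, if $R^-\sqsubseteq^*S$, and itself, if $S$ is reflexive. In these two cases, $d$ and $d'$ respectively are $S$-successors of $d'$. This settles the concepts $\exists S\in N(R)$.

Any other member of $N(R)$ is of the form ${\geq}2\,S$, with both cases applying. Then $S\equiv R^-$ by (A3), so $R$ is reflexive and $d\neq d'$. ∎

**Lemma 4.2** (i) *If the base has no clash, then every forest is a model of $\mathcal K$.*

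(ii) *For every model $\mathcal J$ of $\mathcal K$, some forest has a name-preserving homomorphism into $\mathcal J$. If $\mathcal T$ is Horn, the least forest exists and has such a homomorphism.*

**Proof** (i) By construction and (t2), every member of $t(w)$ holds at $w$. The converse is clear for concept names, and we claim it for critical concepts. Suppose a critical ${\geq}q\,R$ holds at $w$. If it held before the visit, it is in $t(w)$ because $t(w)$ fits. Otherwise $w$ received an $S$-child for some representative $S\sqsubseteq^*R$.

- If $q=1$, then $\exists R\in t(w)$ by (t2).
- If $q\geq2$, then by (A3) $S\equiv R$ and $S$ is the only representative below $R$. So $w$ has exactly $r$ successors along $R$, where ${\geq}r\,S\in t(w)$. Thus $r\geq q$, and (t2) applies.

Hence the true valuation at $w$ arises from $t(w)$ by making some non-critical number restrictions true. These have no negative occurrences, so the concept inclusions hold by (t1).

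Role inclusions and $\mathsf{Ref}$ hold by construction. Edges between parents and children respect $\mathsf{Dis}$ by (t3). The loops at new elements are also present at every name, so they respect $\mathsf{Dis}$ and $\mathsf{Irr}$. No edge between names is added, so the constraints on such edges and all role assertions hold. The concept assertions hold because the types fit.

(ii) We build the forest together with a map $h$ such that $\mathrm{tp}(h(w))$ fits $w$ before its visit. For names, put $h(a)=a^{\mathcal J}$. This type fits because distinct successors of $a$ in the base remain distinct in $\mathcal J$. *This is the only use of the UNA.*

When visiting $w$, choose $t(w)=\mathrm{tp}(h(w))$ or, in the Horn case, the least fitting type. Either way, $t(w)\subseteq\mathrm{tp}(h(w))$. So Lemma 4.1 lets us map all $R$-children of $w$ to an $R$-successor of $h(w)$ whose type fits them. The map preserves concept names by the inclusion of types. It preserves edges because $\mathcal J$ satisfies the role inclusions and $\mathsf{Ref}$. ∎

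### 4.2 The Restricted Logics

**Theorem 4.3** *Under the UNA, satisfiability in every logic between $\textit{DL-Lite}_\alpha$ and $\textit{DL-Lite}^{(\mathcal{HN})}_\alpha$ is NL-complete for $\alpha\in\{core,krom\}$, P-complete for $\alpha=horn$, and NP-complete for $\alpha=bool$.*

**Proof** Reject if the base has a clash. Otherwise take a propositional variable $B_x$ for each $B\in\mathsf{Bcon}$ and each object name or role $x$. Let $\Phi$ consist of

- (t1)–(t3), for each $x$;
- the literals saying that the type of $a$ fits $a$, for each name $a$;
- $({\geq}q\,R)_x\to B_R$, for each $x$, each generating ${\geq}q\,R$ and each $B\in N(R)$.

A satisfying assignment gives a forest, and so a model: use the type indexed by $a$ at $a$, and the type indexed by $R$ at all $R$-children. Conversely, given a model $\mathcal J$, assign $\mathrm{tp}(a^{\mathcal J})$ to $a$. Assign to $R$ the type of an element satisfying $N(R)$, or of any element if there is none. By Lemma 4.1, this satisfies $\Phi$.

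The clash test and $\Phi$ are computable in logarithmic space with an oracle for $\sqsubseteq^*$, which is graph reachability. The formula is a 2-CNF if $\mathcal T$ is Krom, and is Horn if $\mathcal T$ is Horn. Since NL is closed under complement, the upper bounds follow from the propositional ones.

For hardness, Horn and arbitrary propositional formulas can be written as concept inclusions. A vertex $t$ is unreachable from $s$ iff the core KB with $A_s(a)$, $\neg A_t(a)$ and $A_u\sqsubseteq A_v$ for each edge $(u,v)$ is satisfiable. ∎

### 4.3 Unrestricted Functionality and Role Inclusions

A *rule TBox* consists of functionality axioms and inclusions

$$A_1\sqcap\dots\sqcap A_n\sqsubseteq B\qquad\text{or}\qquad A_1\sqcap\dots\sqcap A_n\sqsubseteq\exists R.B,$$

where $n\geq1$ and $A_i,B$ are concept names. Given a model $\mathcal I$, form $\mathcal I^\star$ by adding a separate point $\star$ that belongs to every concept name of the TBox and has a loop in each of its roles. This is again a model.

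**Lemma 4.4** *From a rule TBox $\mathcal T$ one can compute in polynomial time a $\textit{DL-Lite}^{\mathcal{HF}}_{core}$ TBox $\mathcal T'$ such that $\mathcal T'\models\mathcal T$ and, for every $\mathcal I\models\mathcal T$, the structure $\mathcal I^\star$ expands to a model of $\mathcal T'$.*

**Proof** By naming intermediate conjunctions, we may assume that conjunction occurs only in axioms $A_1\sqcap A_2\sqsubseteq B$. The new names denote intersections, so they contain $\star$. Replace each such axiom by the following, with fresh roles $F,G,H$ and abbreviation (1):

$$A_1\sqsubseteq\exists G,\quad G\sqsubseteq F,\quad G^-\sqsubseteq H,\quad A_2\sqsubseteq\exists F.\exists H.B,\quad \mathsf{funct}(F),\quad\mathsf{funct}(H).$$

Let $x$ be in $A_1\sqcap A_2$, with $G$-successor $y$. Then $y$ is the only $F$-successor of $x$, and $x$ is the only $H$-successor of $y$. So $x$ is in $B$.

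Conversely, in $\mathcal I^\star$ let $F$ be the identity and $G$ the identity on $A_1$. Let $H$ fix the points of $A_1$ and send all others to $\star$. All six axioms then hold. ∎

In particular, $\mathcal T$ and $\mathcal T'$ are satisfiable with the same ABoxes over the signature of $\mathcal T$.

**Theorem 4.5** *Satisfiability in $\textit{DL-Lite}^{\mathcal{HF}}_{core}$ is ExpTime-hard.*

**Proof** Acceptance by polynomial-space alternating Turing machines is ExpTime-hard (Chandra, Kozen, & Stockmeyer, 1981). We may assume that the head stays within the space bound and that each non-halting state has two transitions, numbered $k=0,1$, on each symbol.

Let $H_{s,i}$ mean that the state is $s$ and the head is at cell $i$. Let $C_{i,b}$ mean that cell $i$ contains $b$. Declare $F_k$ and $F_k^-$ functional. If the $k$th transition on $(s,b)$ is $(s',b',d)$, take the following rules, for all cells $i$, $i+d$ and $j\neq i$ within the bound and all symbols $c$:

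$$H_{s,i}\sqcap C_{i,b}\sqsubseteq\exists F_k.H_{s',i+d},\qquad H_{s,i}\sqcap C_{i,b}\sqsubseteq\exists F_k.C_{i,b'},\qquad H_{s,i}\sqcap C_{j,c}\sqsubseteq\exists F_k.C_{j,c}.$$

Acceptance is propagated by $A\sqsubseteq\exists F_k^-.A_k$ and by

$$H_{s,i}\sqsubseteq A,\qquad H_{s,i}\sqcap A_k\sqsubseteq A,\qquad H_{s,i}\sqcap A_0\sqcap A_1\sqsubseteq A,$$

for accepting, existential and universal $s$, respectively. The ABox asserts the initial configuration at $a$, together with $\neg A(a)$.

In any model, if $x$ carries a non-halting configuration, its unique $F_k$-successor carries the $k$th next configuration. If that successor is in $A$, then $x$ is in $A_k$, since $F_k^-$ is functional. By induction, every element carrying a configuration from which the machine accepts is in $A$. So acceptance implies unsatisfiability.

If the machine does not accept, label its computation tree with the configurations. Let $A$ hold at the nodes from which it accepts, and $A_k$ at the nodes whose $k$th child is in $A$. Give each node that lacks an $F_k$-predecessor a fresh one, belonging to $A_k$ only. This is a model. Lemma 4.4 completes the proof. ∎

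## 5. Instance Checking: Data Complexity

### 5.1 Membership in AC⁰

Fix a $\textit{DL-Lite}^{(\mathcal{HN})}_{bool}$ TBox whose numbers are at most $m$, where $m\geq1$. The *profile* of a name $a$ records the concept assertions about $a$ and, for each role $R$, the number of its $R$-successors in the base, capped at $m$. There are finitely many profiles. The edges of the base, the presence of a clash and the property of having a given profile are all first-order definable, with equality, over the ABox.

The *tree* of $a$ in a forest consists of $a$ and its descendants, with the concept names and edges added by the construction. The visit to $a$ depends on the ABox only through the profile of $a$, and visits to descendants do not depend on it at all. Thus each profile $p$ has a set $\mathsf{Trees}(p)$, independent of the ABox, such that

> **(F)** the forests are exactly the structures obtained from the base by attaching to each name, independently, a member of $\mathsf{Trees}(p)$ for its profile $p$.

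**Theorem 5.1** *Under the UNA, satisfiability and instance checking in $\textit{DL-Lite}^{(\mathcal{HN})}_{bool}$ are in AC⁰ for data complexity.*

**Proof** By Lemma 4.2 and (F), $\mathcal K$ is satisfiable iff there is no clash and no name has a profile $p$ with $\mathsf{Trees}(p)=\emptyset$. This is a fixed first-order property, and such properties are in uniform AC⁰ (Immerman, 1999). ∎

### 5.2 P- and coNP-hardness

We use two standard problems. *Horn derivability* asks whether a variable $g$ follows from given facts and rules $u\wedge v\to w$. It is P-complete (Jones & Laaser, 1976), and by using a dummy fact we may assume $u\neq v$. *Set splitting* asks, for a set of triples over $V$, whether $V$ has a partition into two parts with no triple inside one part. It is NP-complete (Garey & Johnson, 1979).

**Theorem 5.2** *Instance checking in $\textit{DL-Lite}^{\mathcal{HF}}_{core}$ is P-hard for data complexity.*

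**Proof** Take a name for each occurrence of a variable in a rule, in a fact or as the goal. Link the occurrences of each variable in an $S$-cycle. For $j=1,2$, link the $j$th premise of each rule to its head by $P_j$. Assert $A$ at the facts and $\neg A$ at the goal. The rule TBox makes $S,P_1,P_2$ functional and contains

$$A\sqsubseteq\exists S.A,\qquad A\sqsubseteq\exists P_j.A_j,\qquad A_1\sqcap A_2\sqsubseteq A.$$

By induction on derivations, every model has $A$ at all occurrences of derivable variables. So there is no model if $g$ is derivable.

Otherwise, let $A$ hold at exactly those occurrences, and $A_j$ at the heads whose $j$th premise is derivable. Add $\star$, and send all missing $P_j$-edges to it. This is a model. Now apply Lemma 4.4. ∎

**Theorem 5.3** *Instance checking in $\textit{DL-Lite}^{\mathcal{HF}}_{krom}$ and $\textit{DL-Lite}^{\mathcal{HN}}_{core}$ is coNP-hard for data complexity.*

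**Proof** For each triple $c=(v_1,v_2,v_3)$ of a set splitting instance, assert $P_j(c,v_j)$ for $j=1,2,3$, and $\neg Z(c)$. Assert $\neg Y(v)$ for each $v\in V$. Apply Lemma 4.4 to the rule TBox

$$\mathsf{funct}(P_j),\qquad A_j\sqsubseteq\exists P_j.A,\qquad B_j\sqsubseteq\exists P_j.B,\qquad A\sqcap B\sqsubseteq Y,$$
$$A_1\sqcap A_2\sqcap A_3\sqsubseteq Z,\qquad B_1\sqcap B_2\sqcap B_3\sqsubseteq Z.$$

It remains to force each triple $c$ into $A_j$ or $B_j$. In the Krom logic, add $\neg A_j\sqsubseteq B_j$. In the core logic, assert $U_j(c,c)$ for fresh roles $U_j$ and add

$$\exists U_j\sqsubseteq\exists U_j.A_j,\qquad {\geq}2\,U_j\sqsubseteq B_j.$$

The witness for the first axiom is either $c$ itself, so that $c$ is in $A_j$, or a second successor, so that $c$ is in $B_j$.

In any model, $\neg Z(c)$ now puts $c$ in some $A_i$ and some $B_j$. Then $v_i$ is in $A$, while $v_j$ is in $B$ and hence outside $A$. So $A$ splits every triple.

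Conversely, let $(A,B)$ be a splitting. Take $V$ and the triples as the domain, with the asserted $P_j$-edges and $P_j$-loops on $V$. Interpret $A_j$ as $\exists P_j.A$, $B_j$ as $\exists P_j.B$, $Y$ as $\emptyset$ and $Z$ as $V$. This satisfies the rule TBox, so we can add $\star$ and expand by Lemma 4.4. Every element is in $A_j$ or $B_j$, which settles the Krom case. In the core case, let $U_j$ consist of the asserted loops and the pairs $(c,\star)$ for triples $c$ outside $A_j$. ∎

## 6. Query Answering: Data Complexity

Keep the TBox of Section 5.1 and fix $\mathsf q(\vec x)=\exists y_1\dots\exists y_k\,\varphi$, with $\varphi$ positive and quantifier-free. Such queries are preserved by homomorphisms. So, by Lemma 4.2, a satisfiable KB entails $\mathsf q(\vec a)$ iff every forest satisfies it. In the Horn case, it suffices to test the least forest.

A *piece* of a tree is the substructure induced by the root and at most $k$ other elements. The signature is finite, so the number of pieces, up to root-preserving isomorphism, is bounded by a constant $c$. To *prune* a tree, select one piece from each isomorphism class occurring in it, and delete all elements outside the selected pieces. At most $1+ck$ elements remain.

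**Lemma 6.1** *Pruning all trees of a forest does not change the truth value of $\mathsf q(\vec a)$.*

**Proof** A match in the pruned forest is a match in the original one. Conversely, a match in the original forest meets each tree within a piece. Move it, tree by tree, to the selected copies of these pieces. Atoms within a tree are preserved by the isomorphisms. All other atoms are edges of the base, whose elements have not moved. ∎

**Theorem 6.2** *Under the UNA, the data complexity of query answering is in AC⁰ for $\textit{DL-Lite}^{(\mathcal{HN})}_{horn}$ and in coNP for $\textit{DL-Lite}^{(\mathcal{HN})}_{bool}$.*

**Proof** Up to isomorphism, pruning the members of $\mathsf{Trees}(p)$ gives a finite list of finite structures. These lists do not depend on the ABox, so they can be built into an algorithm. To refute $\mathsf q(\vec a)$, check that there is no clash, guess for each name a member of the list for its profile, attach it, and check that the query is false. By (F) and Lemma 6.1, this proves the coNP bound.

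In the Horn case, nothing has to be guessed: for each profile, use the pruned tree of least types. If the KB is satisfiable, this tree exists for every profile that occurs. Number its elements from $0$ to at most $ck$, with $0$ for the root. The elements of the pruned least forest are then pairs $(a,i)$.

Whether $(a,i)$ exists, and which concept names it has, depends only on $i$ and the profile of $a$. There is an $R$-edge from $(a,i)$ to $(b,j)$ iff

- $i=j=0$ and the base has an $R$-edge $(a,b)$, or
- $a=b$ and the pruned tree for the profile of $a$ has an $R$-edge $(i,j)$.

All these conditions are first-order over the ABox. Substitute them for the atoms of $\mathsf q$, replacing each quantifier by a quantifier over names and a finite disjunction over the existing indices. Disjoin the result with the unsatisfiability sentence from Theorem 5.1. This fixed first-order formula defines the certain answers. ∎

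The matching lower bound goes back to Schaerf (1993).

**Theorem 6.3** *Query answering in $\textit{DL-Lite}_{krom}$ is coNP-hard for data complexity.*

**Proof** Encode a set splitting instance by the assertions $P_j(c,v_j)$, and take the TBox $\{\neg A\sqsubseteq B\}$. Let the query ask for an element with $P_1$-, $P_2$- and $P_3$-successors that are all in $A$ or all in $B$. A splitting gives a countermodel. In any countermodel, $A$ and its complement give a splitting. ∎

## 7. *DL-Lite* without the Unique Name Assumption

**Theorem 7.1** *The upper bounds in rows 1, 3 and 4 of Theorem 3.1 hold without the UNA.*

**Proof** Lemma 4.2 used the UNA only for critical concepts ${\geq}q\,R$ with $q\geq2$ that hold at a name in the base. If there are none, the lemma applies to all models. As forests respect the UNA, satisfiability and certain answers are then the same with and without it. This settles row 1.

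For row 3, suppose that $\mathsf{funct}(R)\in\mathcal T$ and some name has two $R$-successors in the base. They are equal in every model, so identify them in $\mathcal A$ and $\vec a$. After fewer steps than there are names, we are in the situation just described. This is a polynomial-time reduction to reasoning under the UNA.

For row 4, a model or countermodel exists iff one exists under the UNA after some identification of names. Guess the identification and apply Theorem 4.3 or 6.2. ∎

**Theorem 7.2** *Without the UNA, for data complexity, satisfiability is* (i) *NP-hard in $\textit{DL-Lite}^{\mathcal N}_{core}$ and* (ii) *P-hard in $\textit{DL-Lite}^{\mathcal F}_{core}$.*

**Proof** (i) Take the TBox $\{{\geq}4\,P\sqsubseteq\bot\}$. Given a graph, assert $P(o,v)$ for each vertex $v$. For each edge $e=\{u,v\}$, assert $E(e,u)$ and $\neg E(e,v)$. A model sends the vertices to at most three elements and separates adjacent ones. Conversely, a 3-coloring gives a model in which each vertex denotes its color.

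(ii) Take the TBox $\{\mathsf{funct}(S),\mathsf{funct}(P)\}$. Given a Horn derivability instance with $n$ rules, use a name $o$ and names $x^0,\dots,x^n$ for each variable $x$. Assert

- $S(x^{k-1},x^k)$, for every variable $x$ and $1\leq k\leq n$;
- $P(u^k,u^0)$ and $P(v^k,w^0)$, if the $k$th rule is $u\wedge v\to w$;
- $P(o,x^0)$ for every fact $x$, and $\neg P(o,g^0)$.

Every model satisfies $P(o,x^0)$ for all derivable $x$. Indeed, if this holds for the premises of rule $k$, functionality gives in turn $u^0=v^0$, $u^k=v^k$ and $u^0=w^0$. So there is no model if $g$ is derivable.

Otherwise, for each $k$, merge all $x^k$ with $x$ derivable into one element, and keep just the asserted edges. Then $S$ is functional and $o$ has at most one $P$-successor. The sources $u^k$ and $v^k$ merge only if $u$ and $v$ are both derivable, in which case the targets $u^0$ and $w^0$ merge too. So $P$ is functional. Since $\neg P(o,g^0)$ also holds, this is a model. ∎

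Lower bounds pass to larger logics, and upper bounds to smaller ones. Thus rows 1 and 2 of the table follow from Theorems 4.3, 5.1, 6.2, 6.3 and 7.1. Rows 3 and 4 use Theorem 7.2 in addition. The lower bounds in rows 5 and 6 are Theorems 4.5, 5.2 and 5.3. This completes the proof of Theorem 3.1.

## 8. Equality and Transitivity Constraints

ACKZ supplement their table with results on two further constructs. The same method covers them.

**Theorem 8.1** *Without the UNA, allowing assertions $a\not\approx b$ changes no entry of the table. Allowing $a\approx b$ as well changes only the AC⁰ entries, which become LogSpace-complete.*

**Proof** Equalities are removed by merging their connected components, which takes logarithmic space (Reingold, 2008). They also express undirected reachability: equate the ends of each edge, assert $A(s)$ and ask for $A(t)$. Inequalities in rows 5 and 6 are covered by Section 3. In the other rows, it suffices to exclude $a\not\approx a$ after all identifications, because forests respect the UNA. ∎

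Call $P$ and $P^-$ *transitive* if the TBox contains the constraint $\mathsf{Tra}(P)$. As usual, a role with a transitive sub-role may not occur in a number restriction with $q\geq2$.

**Theorem 8.2** *Adding transitivity to the logics in rows 1–4 changes only the AC⁰ entries, which become NL-complete.*

**Proof** The constraint $\mathsf{Tra}(P)$ and the assertion $\neg P(s,t)$ express unreachability, which gives hardness. For the upper bounds without the UNA, first identify names as in Theorem 7.1.

For a structure $\mathcal I$ satisfying the role inclusions, form $\mathcal I^+$ by adding $(u,v)$ to $S$ whenever a nonempty $P$-path leads from $u$ to $v$ for some transitive role $P\sqsubseteq^*S$. This enforces transitivity, preserves the role inclusions and changes no basic concept.

Obtain $\mathcal K'$ from $\mathcal K$ by asserting all edges in the closure of the base and dropping the transitivity constraints. To record loops, add fresh concept names $L_S$ with

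- $\exists R\sqsubseteq L_S$, if $R=S$ is reflexive, or if $R,R^-\sqsubseteq^*P\sqsubseteq^*S$ for a transitive $P$;
- $L_S\sqsubseteq\neg L_{S'}$ for each $\mathsf{Dis}(S,S')$, and $L_P\sqsubseteq\bot$ for each $\mathsf{Irr}(P)$;
- $L_S(a)$ for each $S$-loop at $a$ in the closed base, and $\neg L_P(a)$ for each $\neg P(a,a)\in\mathcal A$.

This is computable in NL, and the new TBox does not depend on $\mathcal A$. Every model of $\mathcal K$ expands to one of $\mathcal K'$, with $L_S$ the set of points having an $S$-loop. Conversely, let $\mathcal I$ be a forest model of $\mathcal K'$. To see that $\mathcal I^+\models\mathcal K$, we check $\mathsf{Dis}$, $\mathsf{Irr}$ and the negative role assertions on three kinds of pairs.

- *Distinct names.* A simple path between them stays in the base, so no edge is added.
- *Other distinct elements.* Some parent–child edge separates them, and every path from the first to the second crosses it in the same direction. A violation of $\mathsf{Dis}$ would already occur on that edge.
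- *Loops.* An $S$-loop at $u$ comes from the base, from reflexivity, or from crossing one parent–child edge in both directions. In each case $u$ is in $L_S$, so the added axioms exclude a violation.

Thus $\mathcal K$ and $\mathcal K'$ are equisatisfiable. A homomorphism from $\mathcal I$ into a model of $\mathcal K$ is also one from $\mathcal I^+$. So queries can be tested on the structures $\mathcal I^+$, and on the least of them in the Horn case.

Now close each tree, prune it, attach the results to the base and close again. The outcome is contained in $\mathcal I^+$, and the proof of Lemma 6.1 still applies. Indeed, a new edge between two trees factors, in one transitive role, into at most three edges: to the first root, across the base, and from the second root. Moving pieces preserves each factor. The algorithms of Theorem 6.2 therefore need only an additional closure computation, which is in NL. ∎

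## 9. Conclusion

The low data complexity of the restricted *DL-Lite* logics rests on two facts. The trees that can be attached to an object depend only on its profile, and a fixed query needs only a bounded part of each tree. When role inclusions and functionality interact freely, information can be pushed along ABox edges, and the first fact fails.

The pruning argument establishes that a first-order rewriting exists, which is all the classification requires. It does not aim at small rewritings. For that purpose, the algorithms of Botoeva et al. (2010) and Kontchakov et al. (2010) remain the appropriate tools.

## References

Artale, A., Calvanese, D., Kontchakov, R., & Zakharyaschev, M. (2007). DL-Lite in the light of first-order logic. In *Proc. of AAAI*.

Artale, A., Calvanese, D., Kontchakov, R., & Zakharyaschev, M. (2009). The DL-Lite family and relations. *JAIR*, 36, 1–69. arXiv:1401.3487.

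Botoeva, E., Artale, A., & Calvanese, D. (2010). Query rewriting in $\textit{DL-Lite}^{(\mathcal{HN})}_{horn}$. In *Proc. of DL*, CEUR 573, 267–278.

Calvanese, D., De Giacomo, G., Lembo, D., Lenzerini, M., & Rosati, R. (2007). Tractable reasoning and efficient query answering in description logics: The DL-Lite family. *J. Automated Reasoning*, 39, 385–429.

Chandra, A., Kozen, D., & Stockmeyer, L. (1981). Alternation. *J. ACM*, 28, 114–133.

Eiter, T., Gottlob, G., Ortiz, M., & Šimkus, M. (2008). Query answering in the description logic Horn-SHIQ. In *Proc. of JELIA*, 166–179.

Garey, M., & Johnson, D. (1979). *Computers and Intractability*. Freeman.

Glimm, B., Horrocks, I., Lutz, C., & Sattler, U. (2008). Conjunctive query answering for the description logic SHIQ. *JAIR*, 31, 157–204.

Hustadt, U., Motik, B., & Sattler, U. (2005). Data complexity of reasoning in very expressive description logics. In *Proc. of IJCAI*.

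Immerman, N. (1999). *Descriptive Complexity*. Springer.

Jones, N., & Laaser, W. (1976). Complete problems for deterministic polynomial time. *Theoretical Computer Science*, 3, 105–117.

Kontchakov, R., Lutz, C., Toman, D., Wolter, F., & Zakharyaschev, M. (2010). The combined approach to query answering in DL-Lite. In *Proc. of KR*.

Kontchakov, R., & Zakharyaschev, M. (2008). DL-Lite and role inclusions. In *Proc. of ASWC*.

Lutz, C., Seylan, I., & Wolter, F. (2019). The data complexity of ontology-mediated queries with closed predicates. *Logical Methods in Computer Science*, 15(3). arXiv:1809.00134.

Reingold, O. (2008). Undirected connectivity in log-space. *J. ACM*, 55(4).

Schaerf, A. (1993). On the complexity of the instance checking problem in concept languages with existential quantification. *J. Intelligent Information Systems*, 2, 265–278.

Tobies, S. (2001). *Complexity Results and Practical Algorithms for Logics in Knowledge Representation*. Ph.D. thesis, RWTH Aachen.
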